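# Sharp lower deviations for the maximum of a branching random walk in the Böttcher case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the maximum of a branching random walk in which every particle has at least two children. For steps bounded below, Chen and He found the leading order of $\log(-\log P(M_n\le x))$. We find an asymptotic equivalent of $-\log P(M_n\le x)$ itself, with no assumption on the step law near its lower endpoint. An integral test decides exactly when this equivalent is an exponential times a polynomial factor and a periodic function. For Weibull left tails we locate the lower quantiles of $M_n$ up to $o(1)$. For Gumbel left tails we give an explicit equivalent of $-\log P$. We also show that the periodic terms can be non-constant.

## 1. Results

### Setting

The walk starts with one particle at $0$. Each particle has an independent number of children distributed as $\nu$, and each child is displaced by an independent copy of $X$. Let $M_n$ be the maximal position in generation $n$, and let $\psi(t)=Ee^{tX}$. We always assume:

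**(H0)** $b:=\operatorname{ess\,inf}\nu\ge2$, $E\nu^{1+\epsilon}<\infty$ for some $\epsilon>0$, $EX=0$, $X\not\equiv0$, and $\psi$ is finite near $0$.

Then $M_n/n\to x^*\in(0,\infty)$ almost surely. Most results also assume:

**(H1)** $X$ is non-lattice, and there is $\theta>0$ such that $\psi$ is finite near $\theta$ and $\theta\psi'(\theta)/\psi(\theta)=\log(\psi(\theta)E\nu)$.

Under (H1), $x^*=\psi'(\theta)/\psi(\theta)$. Put $m_n=x^*n-\frac3{2\theta}\log n$ for real $n\ge1$, and $m_0=0$. Aïdékon's theorem [1, Theorem 1.1] states that
$$W_n:=m_n-M_n\Rightarrow W,\qquad P(W\ge y)=E\exp(-C_*e^{\theta y}D).\tag{1}$$
Here $C_*>0$, and $D\in(0,\infty)$ is the limit of the derivative martingale. This is the only deep result we use.

When $\operatorname{ess\,inf}X=-L>-\infty$, we write
$$T=x^*+L,\qquad \beta=\frac{\log b}{T}.$$
Asymptotic statements hold along every sequence of parameters satisfying the stated conditions. Constants $c,C>0$ may change from line to line.

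### Best previous results

Chen and He [3, Theorems 1.1–1.3 and 1.5] proved the following. Here $\ell\to\infty$ with $\ell=O(n)$.

* **Steps bounded below.** Under (H0), for $-L<v<x^*$,
$$-\log P(M_n\le vn)=e^{\beta(x^*-v)n+o(n)}.\tag{2}$$
Under (H1), $-\log P(M_n\le m_n-\ell)=e^{\beta\ell+o(\ell)}$ if $\limsup\ell/n<T$.
* **Weibull tails.** If (H1) holds and $P(X\le-y)\asymp e^{-\lambda y^\alpha}$ with $\alpha>1$, then
$$-\log P(M_n\le m_n-\ell)\sim\kappa\ell^\alpha,\qquad \kappa:=\lambda\big(b^{1/(\alpha-1)}-1\big)^{\alpha-1}.$$
For $\alpha=1$ the equivalent is $b\lambda\ell$.
* **Gumbel tails.** If (H1) holds and $P(X\le-y)\asymp\exp(-e^{y^\alpha})$, then
$$\log(-\log P(M_n\le m_n-\ell))\sim\Big(\tfrac{1+\alpha}{\alpha}\,\ell\log b\Big)^{\alpha/(\alpha+1)}.$$

Hu [6] had treated bounded steps for $\ell=o(\log n)$. When $P(X=-L)>0$, the proof of [3, Theorem 1.2] also gives $-\log P$ up to constant factors. Hou [5] extends (2), at the same precision, to random environments.

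The only sharper results I know are Gaussian. For standard Gaussian steps and $\nu\equiv2$, Fels, Hartung and Louidor [4, Theorem 1.1], improving on Roy [7], proved for $\ell\le2^{\sqrt n}$ that
$$-\log P(M_n\le m_n-\ell)=\tfrac12(\ell-x^*\log_2\ell)^2+\vartheta(\log_2\ell)\,\ell+o(\ell),\tag{3}$$
with $\vartheta$ periodic. Their proof uses the Cameron–Martin formula. They leave open whether $\vartheta$ is constant.

### New results

When $\psi$ is finite on $(-\infty,0]$, define for $p>0$
$$a(p)=\frac1p\log\psi(-p),\qquad A(p)=\sum_{k\ge1}a(pb^{-k}).$$
The series converges because $0\le a(p)=O(p)$ as $p\to0$. Note that $A(bp)=A(p)+a(p)$.

**Theorem 1 (steps bounded below).** Suppose $\operatorname{ess\,inf}X=-L>-\infty$.

(i) Let $\mu_N=\min\{x:P(M_N\le x)\ge1/e\}$. Under (H0) alone, there is $C$ such that for all integers $N,t\ge0$,
$$P(M_{N+t}\le\mu_N-A(b^t)+C)\ge e^{-Cb^t},\qquad P(M_{N+t}\le\mu_N-A(b^t)-C)\le e^{-b^t/2}.$$

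(ii) Assume (H1). There is a continuous nondecreasing $H:\mathbb R\to(0,\infty)$ with $H(y+T)=bH(y)$ such that, locally uniformly in $y$,
$$-b^{-t}\log P\big(M_{N+t}\le m_N-A(b^t)-y\big)\longrightarrow H(y)$$
as the integers $N,t$ tend to infinity at any relative rate.

(iii) Assume (H1), and put
$$\mathcal I=\int_0^1\log^+\log\frac1{P(X\le-L+u)}\,du,\qquad z=x^*n-x-\frac3{2\theta}\log(x+Ln).$$
Let $m_n-x\to\infty$ and $x+Ln\to\infty$. If $\mathcal I<\infty$, then
$$-\log P(M_n\le x)\sim\Phi(z)\,e^{\beta z}$$
for a continuous, positive, $T$-periodic function $\Phi$. If $\mathcal I=\infty$, then $-e^{-\beta z}\log P(M_n\le x)\to\infty$.

Since $\mu_N/N\to x^*$ and $A(b^t)/t\to L$, part (i) refines (2) under its original hypotheses. The levels $m_{n-t}-A(b^t)$ have bounded spacing in $t$, so part (ii) gives an equivalent of $-\log P$ whether or not $\mathcal I$ is finite. When $\mathcal I<\infty$, part (iii) replaces (2) by
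$$-\log P(M_n\le vn)\sim\Phi(z)\,\big((v+L)n\big)^{-3\beta/(2\theta)}\,e^{\beta(x^*-v)n}.$$

**Theorem 2 (Laplace transform).** Assume (H1) and $a(p)\le Cp^C$ for $p\ge1$. There is a continuous $1$-periodic function $\Psi$ such that, for $p=b^\tau$ with $\tau\to\infty$ and $n-\tau\to\infty$,
$$\frac1p\log Ee^{-pM_n}=A(p)-m_{n-\tau}+\Psi(\tau)+o(1).$$

**Theorem 3 (unbounded steps).** Assume (H1), and let $\ell\to\infty$.

(i) Suppose $-\log P(X\le-y)=\lambda y^\alpha+O(y^{\alpha-1-\epsilon})$ as $y\to\infty$, where $\lambda>0$ and $0<\epsilon<\alpha-1$. Put $\tau=\log_b(\kappa\alpha\ell^{\alpha-1})$. There is a continuous $1$-periodic function $\Theta$ such that, if $n-\tau\to\infty$,
$$-\log P(M_n\le m_n-\ell)=\kappa\big(\ell-(m_n-m_{n-\tau})-\Theta(\tau)+o(1)\big)^\alpha.$$

(ii) Suppose $P(X\le-y)\asymp\exp(-e^{y^\alpha})$ with $\alpha>0$. Let $\omega>0$ solve
$$\frac{\alpha}{\alpha+1}\,\omega^{1+1/\alpha}+x^*\omega=\ell\log b.$$
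If $\ell=o(n^{1+1/\alpha})$, then
$$-\log P(M_n\le m_n-\ell)\sim\frac{\alpha e^{1-\alpha}\sqrt b}{\log b}\;\omega e^{\omega}.$$

(iii) Let $n\to\infty$. If $P(X\le-y)\asymp e^{-\lambda y}$, then $P(M_n\le m_n-\ell)\asymp e^{-b\lambda\ell}$. If $P(X\le-y)\sim c_Xe^{-\lambda y}$, then
$$P(M_n\le m_n-\ell)\sim P(\nu=b)\big(c_Xe^{\lambda x^*}Ee^{\lambda W}\big)^be^{-b\lambda\ell}.$$

When $\log\ell=o(n)$, we have $m_n-m_{n-\tau}=x^*\tau+o(1)$ in (i). Thus (i) extends (3) to all Weibull exponents $\alpha>1$ and to random offspring. In the binary Gaussian case it extends the range to $\ell=o(2^n)$.

**Theorem 4 (the oscillations occur).** Let $\nu\equiv b$ with $b$ sufficiently large. If $X$ is uniform on $[-1,1]$, then $\Phi$ is not constant. If $X$ is standard Gaussian, then $\Theta$ is not constant.

This answers the analogue of the question in [4] for large $b$. The case $b=2$ is not settled here. We also do not treat the Schröder case $b\le1$.

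**Sources of the ideas.** Forcing a $b$-ary tree with generation-dependent displacements is the lower-bound strategy of [3]. Recentring at $m_{n-\tau}$ appears in [3, 4, 7]. Taking limits of $b^{-t}\log(\cdot)$ is the classical Böttcher construction; see [2] for Galton–Watson processes. What we add is a pair of one-generation inequalities whose discrepancy is summable over generations, uniformly in $n$. This carries (1) into the far tail without any rate of convergence.

## 2. One generation

For a real random variable $Z$ and $s,p>0$, put
$$G_Z(y)=-\log P(Z\ge y),\qquad R_Z(s)=\max\{y:G_Z(y)\le s\},$$
$$K_Z(p)=\frac1p\log Ee^{pZ},\qquad \hat R_Z(p)=\sup_{s>0}\big(R_Z(s)-s/p\big).$$
These functions are nondecreasing, and $R_Z(s)\ge y$ if and only if $G_Z(y)\le s$. Hence $Z\overset d=R_Z(\mathbf e)$, where $\mathbf e$ is a standard exponential variable. Markov's inequality gives
$$R_Z(s)\le K_Z(p)+s/p.\tag{4}$$
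We write $R_n,K_n,\hat R_n$ when $Z=-M_n$. We also write $Q=R_{-X}$ and $\hat Q=\hat R_{-X}$. Note that $a=K_{-X}$.

Let $\mathcal BZ=\min_{i\le\nu}(Z_i-X_i)$, formed from independent copies. Then
$$-M_{n+1}\overset d=\mathcal B(-M_n),\qquad W\overset d=x^*+\mathcal BW,$$
the second identity following from (1) under (H1). With $c_0=-\log P(\nu=b)$ and $Z,X$ independent,
$$e^{-c_0}P(Z-X\ge y)^b\le P(\mathcal BZ\ge y)\le P(Z-X\ge y)^b.\tag{5}$$

**Lemma 5.** Let $s,p>0$.

(a) For every $r>0$, $R_{\mathcal BZ}(b(s+r+c_0))\ge R_Z(s)+Q(r)$.

(b) There are $u,r>0$ with $u+r\le s+2\log(2+s)$ and $R_{\mathcal BZ}(bs)\le R_Z(u)+Q(r)$.

(c) $K_{\mathcal BZ}(bp)\le K_Z(p)+a(p)$.

*Proof.* (a) Use (5) and $P(Z-X\ge R_Z(s)+Q(r))\ge e^{-s-r}$.

(b) Let $y=R_{\mathcal BZ}(bs)$, and let $\mathbf e_1,\mathbf e_2$ be independent standard exponentials. By (5), the event $\{R_Z(\mathbf e_1)+Q(\mathbf e_2)\ge y\}$ has probability at least $e^{-s}$. For $s'=s+2\log(2+s)$,
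$$P(\mathbf e_1+\mathbf e_2>s')=(1+s')e^{-s'}<e^{-s}.$$
So that event meets $\{\mathbf e_1+\mathbf e_2\le s'\}$.

(c) Take expectations in $e^{bp\,\mathcal BZ}\le\prod_{i\le b}e^{p(Z_i-X_i)}$. ∎

Taking suprema in (a) gives
$$\hat R_{\mathcal BZ}(bp)\ge\hat R_Z(p)+\hat Q(p)-c_0/p.\tag{6}$$
Iterating (a) gives, for $t\ge J\ge0$ and any $s,r_j>0$,
$$R_{\mathcal B^tZ}\Big(b^t\Big[s+\sum_{j=J}^{t-1}b^{-j}(r_j+c_0)\Big]\Big)\ge R_{\mathcal B^JZ}(b^Js)+\sum_{j=J}^{t-1}Q(r_j).\tag{7}$$

**Lemma 6.** Suppose $K_Z(2p)<\infty$, and put $\Delta=K_Z(2p)-K_Z(p)$. Then
$$0\le K_Z(p)-\hat R_Z(p)\le\frac2p\big(1+\log(2+2p\Delta)\big).$$
Moreover, if $R_Z(s)-s/p\ge K_Z(p)-\epsilon$, then $s/p\le2(\Delta+\epsilon)$.

*Proof.* The first inequality is (4). The last assertion follows from (4) at $2p$.

For the remaining bound, translate $Z$ so that $K_Z(p)=0$. The convex function $f(v)=\log Ee^{vpZ}$ has $f(1)=0$ and $f(2)=2p\Delta$. With $\delta=1/(2+2p\Delta)\le\frac12$, convexity gives $f(1-\delta)\ge-2p\Delta\delta\ge-1$. On the other hand, $R_Z(\mathbf e)\le\hat R_Z(p)+\mathbf e/p$, so
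$$f(1-\delta)\le(1-\delta)p\hat R_Z(p)+\log(1/\delta).$$
Comparing the two bounds proves the claim. ∎

## 3. Proof of Theorem 1

In this section $a(p)$ increases to $L$ as $p\to\infty$. For any real random variable $Z$, define
$$H_t^Z(y)=b^{-t}G_{\mathcal B^tZ}(A(b^t)+y).$$

**Proposition 7.** (a) There is $C$ such that, for all $Z$ and $t\ge0$,
$$H^Z_t(R_Z(1)-C)\le C,\qquad H_t^Z(R_Z(1)+C)\ge\tfrac12.$$

(b) Fix $\Lambda\ge1$, and write $\bar H=\min(H,\Lambda)$. There are $\epsilon_J\to0$, independent of $Z$, such that for all large $J$, all $t\ge J$ and all $y$,
$$\bar H_J^Z(y-\epsilon_J)-\epsilon_J\le\bar H_t^Z(y)\le\bar H^Z_J(y+\epsilon_J)+\epsilon_J.$$

*Proof.* Put $\rho_t(s)=R_{\mathcal B^tZ}(b^ts)-A(b^t)$, so that $\rho_t(s)\ge y$ if and only if $H_t^Z(y)\le s$. For (b) it suffices to prove, for $0<s\le\Lambda$,
$$\rho_t(s+\epsilon_J)\ge\rho_J(s)-\epsilon_J,\qquad \rho_t(s)\le\rho_J(s+\epsilon_J)+\epsilon_J.\tag{8}$$
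Recall that $A(b^t)-A(b^J)=\sum_{j=J}^{t-1}a(b^j)$.

*First inequality.* By Lemma 6, for each $j\ge0$ we can choose $r_j>0$ with
$$Q(r_j)-b^{-j}r_j\ge a(b^j)-C(j+1)b^{-j}.$$
The same lemma gives
$$b^{-j}r_j\le2\big(a(b^{j+1})-a(b^j)\big)+2C(j+1)b^{-j},$$
which is summable. Now (7) proves the first inequality in (8), for every $J\ge0$.

*Second inequality.* Start from $s_t=s$ and apply Lemma 5(b) for $j=t-1,\dots,J$. We obtain $s_j,r_j>0$ with
$$R_{\mathcal B^{j+1}Z}(b^{j+1}s_{j+1})\le R_{\mathcal B^jZ}(b^js_j)+Q(r_j),$$
$$s_j+b^{-j}r_j\le s_{j+1}+2b^{-j}\log(2+b^js_{j+1}).$$
Let $\delta_J=\sum_{j\ge J}2b^{-j}\log(2+b^j(\Lambda+1))$, and take $J$ so large that $\delta_J\le1$. Backward induction gives
$$s_j+\sum_{i=j}^{t-1}b^{-i}r_i\le s+\delta_j\le\Lambda+1\qquad(J\le j\le t).$$
For any integer $k\ge1$, apply (4) to $Q(r_j)$ with $p=b^{j+k}$:
$$\sum_{j=J}^{t-1}Q(r_j)\le\sum_{j=J}^{t-1}a(b^{j+k})+\frac{\Lambda+1}{b^k}\le\sum_{j=J}^{t-1}a(b^j)+k\big(L-a(b^J)\big)+\frac{\Lambda+1}{b^k}.$$
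Let $k=k(J)\to\infty$ so slowly that $k(L-a(b^J))\to0$. Since $s_J\le s+\delta_J$, this proves (8), and hence (b).

For (a), the first inequality in (8) with $J=0$ gives $\rho_t(C)\ge R_Z(1)-C$. Next, (5) gives $R_{\mathcal BZ}(bs)\le R_Z(s)+L$, so $\rho_j(1)\le R_Z(1)+jL$ for every $j$. Fix a large $J$ with $\epsilon_J\le\frac12$. Using the second inequality in (8) when $t\ge J$, we get $\rho_t(\frac12)\le R_Z(1)+JL+\frac12$ for all $t$. ∎

**Proof of (i).** Apply Proposition 7(a) to $Z=-M_N$, for which $R_Z(1)=-\mu_N$. ∎

**Proof of (ii).** The quantity in the theorem is $H_t^{W_N}(y)$. Put
$$H_t(y):=H_t^W(y)=b^{-t}G_W(x^*t+A(b^t)+y).$$
By (1), $G_W(y)=g(e^{\theta y})$, where $g(u)=-\log Ee^{-C_*uD}$ is concave and increasing with $g(0)=0$. Therefore
$$H_t(y)\le H_t(y+h)\le e^{\theta h}H_t(y)\qquad(h\ge0).\tag{9}$$
In particular, every $\bar H_t$ is $\theta\Lambda$-Lipschitz. Proposition 7(b) then gives
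$$|\bar H_t-\bar H_J|\le(1+\theta\Lambda)\epsilon_J\qquad(t\ge J).$$
Since $\Lambda$ is arbitrary, $H_t$ converges pointwise to a function $H$ with values in $[0,\infty]$, which also satisfies (9).

By Proposition 7(a), $H$ is finite somewhere and positive somewhere. By (9), it is finite, positive and continuous everywhere. Letting $t\to\infty$ in $bH_{t+1}(y)=H_t(y+x^*+a(b^t))$ gives $H(y+T)=bH(y)$.

For fixed $J$, (1) shows that $H_J^{W_N}\to H_J$ pointwise as $N\to\infty$. Proposition 7(b), applied to $Z=W_N$, yields
$$\limsup_{N\to\infty}\ \sup_{t\ge J}\big|\bar H_t^{W_N}(y)-\bar H_J(y)\big|\le(1+\theta\Lambda)\epsilon_J.$$
Take $\Lambda>H(y)$ and let $J\to\infty$. This proves that $H_t^{W_N}(y)\to H(y)$ as $N,t\to\infty$. The convergence is locally uniform because the functions are monotone and the limit is continuous. ∎

**Proof of (iii).** Put
$$\zeta_t=Lt-A(b^t)=-A(1)+\sum_{j=0}^{t-1}\big(L-a(b^j)\big).$$
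This sequence increases to some $\zeta_\infty\le\infty$. We first show that $\zeta_\infty<\infty$ if and only if $\mathcal I<\infty$.

Let $\varepsilon(r)=L-Q(r)$, which decreases to $0$. Since $P(-X>Q(p))\le e^{-p}$, we have $Ee^{-p(X+L)}\le e^{-p}+e^{-p\varepsilon(p)}$. Together with (4), this gives, for large $p$,
$$\varepsilon(p)-\frac{\log2}{p}\le L-a(p)\le\varepsilon(\sqrt p)+p^{-1/2}.$$
Hence $\zeta_\infty<\infty$ if and only if $\int_0^\infty\varepsilon(e^v)\,dv<\infty$. Now $\varepsilon(r)>u$ if and only if $-\log P(X\le-L+u)>r$. By Fubini's theorem,
$$\int_0^\infty\varepsilon(e^v)\,dv=\int_0^\infty\log^+\log\frac1{P(X\le-L+u)}\,du.$$
On $[1,\infty)$ the last integrand is bounded and eventually zero. This proves the equivalence.

Put $d=x+Ln$, $t=\lfloor z/T\rfloor$ and $N=n-t$. Eventually $d\le Tn$, so
$$z=m_n-x+\tfrac3{2\theta}\log(n/d)\to\infty.$$
Also $TN=d+\frac3{2\theta}\log d+O(1)$. Thus $t,N\to\infty$ and $d/N\to T$. We can write $x=m_N-A(b^t)-y$ with
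$$y=z-Tt+\zeta_t+\tfrac3{2\theta}\log T+o(1).$$

If $\zeta_\infty<\infty$, then $y$ stays bounded, and (ii) gives
$$-\log P(M_n\le x)\sim b^tH(y)\sim H\big(z+\zeta_\infty+\tfrac3{2\theta}\log T\big)=:\Phi(z)e^{\beta z}.$$
The function $\Phi$ is $T$-periodic because $e^{\beta T}=b$.

If $\zeta_\infty=\infty$, then $y\to\infty$. Part (ii), monotonicity and $H(\infty)=\infty$ give $-b^{-t}\log P(M_n\le x)\to\infty$. Since $b^t\asymp e^{\beta z}$, the proof is complete. ∎

## 4. Proof of Theorem 2

From now on (H1) is assumed.

**Lemma 8.** If $a(p)<\infty$, then $\sup_nEe^{bpW_n}<\infty$. If $a(p)\le Cp^C$ for all $p\ge1$, then $|K_n(p)+m_n|\le C'p^{C'}$ for all $n\ge0$ and $p\ge1$.

*Proof.* Since $m_{n+1}-m_n\le x^*$, Lemma 5(c) gives
$$K_{W_{n+1}}(bp)\le K_{W_n}(p)+a(p)+x^*.\tag{10}$$
Put $u_n=Ee^{pW_n}$, so that $u_0=1$. Hölder's inequality and (10) give
$$u_{n+1}\le e^{py}+u_n\,e^{p(a(p)+x^*)}P(W_{n+1}>y)^{1-1/b}.$$
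By tightness, we can choose $y$ so that the coefficient of $u_n$ is at most $\frac12$ for all $n$. Then $(u_n)$ is bounded, and (10) proves the first assertion.

For the second, $k(p)=\sup_nK_{W_n}(p)$ satisfies $k(1)<\infty$ and $k(bp)\le k(p)+a(p)+x^*$. So $k$ grows at most polynomially. Tightness also gives $K_{W_n}(p)\ge K_{W_n}(1)\ge-C$. ∎

Under the hypotheses of Theorem 2, Lemmas 6 and 8 show that, for all $n$ and $p\ge1$,
$$K_n(p)-\hat R_n(p)\le C\frac{\log(2p)}p,\qquad a(p)-\hat Q(p)\le C\frac{\log(2p)}p.\tag{11}$$
Combining (11) with (6), Lemma 5(c) and $\hat R_{n+1}\le K_{n+1}$, we obtain
$$0\le K_n(p)+a(p)-K_{n+1}(bp)\le C\frac{\log(2p)}p.\tag{12}$$

For $v\in[0,1]$, put
$$\phi_{N,t}(v)=K_{N+t}(b^{t+v})+m_N-A(b^{t+v})-x^*v.$$
By (12), $0\le\phi_{N,t}-\phi_{N,t+1}\le C(t+1)b^{-t}$, uniformly in $N$ and $v$.

By (1) and Lemma 8, $K_{W_n}\to K_W$ pointwise. The convergence is locally uniform on $(0,\infty)$ by monotonicity. So for fixed $t$, as $N\to\infty$, we have $\phi_{N,t}(v)\to\Psi_0(t+v)$ uniformly in $v$, where
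$$\Psi_0(\tau)=K_W(b^\tau)-x^*\tau-A(b^\tau).$$
It follows that
$$\Psi_0(t+v)\downarrow\Psi(v)\qquad(t=0,1,2,\dots)\tag{13}$$
uniformly in $v$, for a continuous $\Psi$ with $\Psi(0)=\Psi(1)$. It also follows that $\phi_{N,t}\to\Psi$ uniformly as $N,t\to\infty$.

Extend $\Psi$ periodically. Take $t=\lfloor\tau\rfloor$, $v=\tau-t$ and $N=n-t$. Since $m_{n-\tau}=m_N-x^*v+o(1)$, Theorem 2 follows. ∎

## 5. Proof of Theorem 3

### A general quantile formula

We show that for regular unbounded tails, the optimised bound (4) is sharp up to $o(1)$. Consider the following condition.

**(R)** There are $\eta\in(0,1)$ and an increasing bijection $q$ of $[0,\infty)$, of class $C^2$ with $q'>0$ on $(0,\infty)$, such that
$$\eta\le-\frac{rq''(r)}{q'(r)}\le\frac1\eta\quad(r>0),$$
$$q(r)=O(r^\eta)\quad(r\to0),\qquad Q(r)=q(r)+O(r^{-\eta})\quad(r\to\infty).$$

Define $r(p)$ by $q'(r(p))=1/p$. Then
$$u^\eta\le r(up)/r(p)\le u^{1/\eta}\qquad(u\ge1).\tag{14}$$
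Put
$$U(p)=\sum_{k\ge1}q\big(r(pb^{-k})\big),\qquad S(p)=\sum_{k\ge1}b^k\,r(pb^{-k}).$$
Both series converge, since $r(p)/p\le q(r(p))=O(p^{\eta^2})$ as $p\to0$.

**Proposition 9.** Assume (H1) and (R). There is a continuous $1$-periodic function $\Theta$ such that, for $p=b^\tau$ with $\tau\to\infty$ and $n-\tau\to\infty$,
$$R_n(S(p))=U(p)-m_{n-\tau}+\Theta(\tau)+o(1).$$

*Proof. Step 1: reduction to Theorem 2.* Let
$$\hat q(p)=\sup_r\big(q(r)-r/p\big)=q(r(p))-r(p)/p.$$
By (14) and concavity of $q$, this grows at most polynomially.

For large $p$, the choice $r=r(p)$ gives $\hat Q(p)\ge\hat q(p)-Cp^{-\eta^2}$. Conversely, $Q(r)-r/p\le\hat q(p)+Cp^{-\eta/2}$ for $r\ge\sqrt p$. For $r<\sqrt p$ we use $Q(r)\le Q(\sqrt p)$, at an extra cost of $p^{-1/2}$. Thus $\hat Q(p)=\hat q(p)+O(p^{-c})$.

Since $Q(\mathbf e)\le\hat Q(2p)+\mathbf e/(2p)$, we have $a(p)\le\hat Q(2p)+(\log2)/p$. So $a$ grows at most polynomially, and Theorem 2 and (11) apply.

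The continuous function $a-\hat q$ is therefore $O(p^{-c})$ at infinity. It is also $O(p^c)$ at zero. Define the continuous periodic function
$$\Theta(\tau)=\Psi(\tau)+\sum_{k\in\mathbb Z}(a-\hat q)(b^{\tau+k}).\tag{15}$$
Because $\sum_{k\ge1}\hat q(pb^{-k})=U(p)-S(p)/p$, Theorem 2 becomes
$$K_n(p)+S(p)/p=U(p)-m_{n-\tau}+\Theta(\tau)+o(1).$$
In view of (4), it remains to prove
$$R_n(S(p))-S(p)/p\ge K_n(p)-o(1).\tag{16}$$

*Step 2: proof of (16).* Write $p=b^tv$ with $t$ an integer and $v\in[1,b)$. Put $N=n-t$, $p_j=b^jv$ and $r_j=r(p_j)$. Then
$$b^{-t}S(p)=\sum_{-\infty<j<t}b^{-j}r_j.$$
Fix a large $J$. By (11) and Lemmas 6 and 8, there is $s\in(0,C_J]$, with $C_J$ independent of $N$ and $v$, such that
$$R_{N+J}(b^Js)-s/v\ge K_{N+J}(p_J)-CJb^{-J}.$$

Let $\sigma=\sum_{j=J}^{t-1}b^{-j}r_j$. Concavity and (14) give $q(r_{j+1})-q(r_j)\le Cb^{-j}r_j$. Since $q$ is unbounded, $\sigma\to\infty$ as $t\to\infty$.

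Put $r_j'=(1+\delta)r_j$, where $\delta$ is determined by
$$s+\sum_{j=J}^{t-1}b^{-j}(r'_j+c_0)=b^{-t}S(p).$$
Then $|\delta|\le C_J/\sigma$, so $|\delta|\le\frac12$ eventually. By (R), $|q''|\le C/(r_jp_j)$ on $[r_j/2,3r_j/2]$. Taylor's formula, (R) and Step 1 give
$$Q(r_j')-r_j'/p_j\ge a(p_j)-Cb^{-cj}-C\delta^2b^{-j}r_j.$$
Using (7), and then Lemma 5(c),
$$\begin{aligned}
R_n(S(p))-\frac{S(p)}p&\ge R_{N+J}(b^Js)-\frac sv+\sum_{j=J}^{t-1}\Big(Q(r_j')-\frac{r_j'+c_0}{p_j}\Big)\\
&\ge K_{N+J}(p_J)+\sum_{j=J}^{t-1}a(p_j)-Cb^{-cJ}-\frac{C_J}\sigma\\
&\ge K_n(p)-Cb^{-cJ}-\frac{C_J}\sigma .
\end{aligned}$$
Let $t\to\infty$, and then $J\to\infty$. ∎

### Weibull tails: part (i)

Condition (R) holds with $q(r)=(r/\lambda)^{1/\alpha}$, since $Q(r)=q(r)+O(r^{-\epsilon/\alpha})$. Here $q(r(p))=(p/(\lambda\alpha))^{1/(\alpha-1)}$. Summing geometric series gives
$$S(p)=\kappa U(p)^\alpha,\qquad p=\kappa\alpha U(p)^{\alpha-1}.$$
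Let $\tau$ be as in the theorem, fix $h>0$, and put
$$U_\pm=\ell-(m_n-m_{n-\tau})-\Theta(\tau)\pm h.$$
Then $U_\pm=\ell+O(\log\ell)$. So the parameters $p_\pm$ with $U(p_\pm)=U_\pm$ satisfy $\log_bp_\pm=\tau+o(1)$. Proposition 9 gives
$$R_{W_n}(\kappa U_\pm^\alpha)=\ell\pm h+o(1).$$
Hence $\kappa U_-^\alpha<G_{W_n}(\ell)\le\kappa U_+^\alpha$ eventually. Since $h$ is arbitrary, (i) follows. ∎

### Gumbel tails: part (ii)

Put $\gamma=1/\alpha$. Then $Q(r)=(\log r)^\gamma+O(r^{-1/2})$. Take $q(r)=(\log r)^\gamma$ for $r\ge r_0$, with $r_0$ so large that $-rq''/q'\in[\frac12,2]$ there.

To extend $q$, let $-rq''/q'$ be continuous, equal to a constant $\chi\in[\frac12,1)$ on $(0,r_0/2]$, and affine on $[r_0/2,r_0]$. The integral $\int_0^{r_0}q'$ is continuous in $\chi$ and tends to infinity as $\chi\uparrow1$. At $\chi=\frac12$ it is at most an absolute constant times $r_0q'(r_0)$, which is less than $q(r_0)$ for large $r_0$. So some $\chi$ gives $q(0)=0$, and (R) holds.

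With $w=\log p\to\infty$, the equation $q'(r)=1/p$ gives
$$\frac{r(p)}p\sim\gamma w^{\gamma-1},\qquad q(r(p))=w^\gamma+\gamma w^{\gamma-1}\big(\log\gamma+(\gamma-1)\log w+o(1)\big).$$
Sum these over the points $w-k\log b$, $k\ge1$. Points below a fixed constant contribute $O(1)$. The trapezoidal rule gives
$$S(p)\sim\frac{e^ww^\gamma}{\log b},\qquad U(p)\log b=\frac{w^{\gamma+1}}{\gamma+1}+w^\gamma\big(\xi(w)+o(1)\big),$$
where
$$\xi(w)=\log\gamma+(\gamma-1)\log w+\alpha-1-\tfrac12\log b.$$

Put $\tilde w=w+\xi(w)$ and $F(u)=u^{\gamma+1}/(\gamma+1)+x^*u$. For $w=o(n)$, these expansions and Proposition 9 give
$$S(p)\sim\frac{\alpha e^{1-\alpha}\sqrt b}{\log b}\,\tilde we^{\tilde w},\qquad R_{W_n}(S(p))\log b=F(\tilde w)+o(\tilde w^\gamma).$$
By hypothesis, $F(\omega)=\ell\log b$ and $\omega=o(n)$. Fix $h>0$, and choose $p_\pm$ with $\tilde w=\omega\pm h$. Since $F'(u)\ge u^\gamma$, eventually
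$$S(p_-)<G_{W_n}(\ell)\le S(p_+).$$
Letting $h\to0$ proves (ii). ∎

### Exponential tails: part (iii)

Put $V_n=W_{n-1}+m_n-m_{n-1}$, so that $V_n\Rightarrow W+x^*$. Lemma 8 with $p\in(\lambda/b,\lambda)$ shows that $(e^{\lambda V_n})$ is uniformly integrable. We have $P(W_n\ge\ell)=E[\pi^\nu]$, where
$$\pi=P(V_n-X\ge\ell)=e^{-\lambda\ell}E\big[e^{\lambda V_n}\varphi(\ell-V_n)\big],\qquad \varphi(y)=e^{\lambda y}P(X\le-y).$$
The function $\varphi$ is bounded on $\mathbb R$ and bounded away from zero near $+\infty$. Hence $\pi\asymp e^{-\lambda\ell}$. If $\varphi(y)\to c_X$, then $e^{\lambda\ell}\pi\to c_Xe^{\lambda x^*}Ee^{\lambda W}$. Finally, $E[\pi^\nu]\sim P(\nu=b)\pi^b$ as $\pi\to0$. ∎

## 6. Proof of Theorem 4

Both examples satisfy (H1), and $c_0=0$. Let $\mu$ be the median of $W$. By (1) the law of $W$ is continuous, so $G_W(\mu)=\log2$.

**Uniform steps.** Here $L=1$, $\mathcal I<\infty$ and $x^*<1$. Also $x^*\to1$ as $b\to\infty$. By Section 3,
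$$\tilde H(y)=\lim_{t\to\infty}b^{-t}G_W(y+tT)$$
exists and is a translate of $H$. If $\Phi$ were constant, $\tilde H$ would be a multiple of $e^{\beta y}$.

By (5), $G_W(y+T)\ge bG_W(y)$, so $\tilde H\ge G_W$. From $W\overset d=x^*+\mathcal BW$ we get
$$\tilde H(\mu+\tfrac12)\ge G_W(\mu+\tfrac12)\ge b\,P(W\le\mu)\,P(X>\tfrac12)=b/8.$$

Next, $Q(r)=1-2e^{-r}$. Apply (7) to $Z=W$ with $J=0$, $s=\log2$ and $r_j=j+2$. Since $\sum_jb^{-j}r_j\le6$ and $\sum_j2e^{-r_j}<\frac12$, we obtain $R_W(7b^t)\ge\mu+tT-\frac12$. Thus $\tilde H(\mu-\frac12)\le7$.

A constant $\Phi$ would therefore force $b^{1/T}=e^\beta\ge b/56$. This fails for large $b$, because $T\to2$.

**Gaussian steps.** Here $x^*=\sqrt{2\log b}$, $q(r)=\sqrt{2r}$ and $a(p)=\hat q(p)=p/2$. By (15), $\Theta=\Psi$. We compare $\Psi(0)$ with $\Psi(\frac12)$.

By (6) and Lemma 6, for $p\ge1$,
$$\hat R_W(bp)\ge\hat R_W(p)+x^*+a(p)-C\frac{\log(2p)}p,$$
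with $C$ independent of $b$. Iterate this from $\hat R_W(1)\ge\mu-\log2$. Using $K_W\ge\hat R_W$, $A(1)\le\frac12$ and (13), we get
$$\Psi(0)\ge\mu-C',\tag{17}$$
with $C'$ independent of $b$.

Now take $p=\sqrt b$. Since $P(X\ge0.6x^*)=b^{-0.36+o(1)}$, for large $b$ we have
$$P(W>\mu+0.4x^*)\le\big(1-\tfrac12P(X\ge0.6x^*)\big)^b\le e^{-b^{0.6}}.$$
For $b\ge4$, Lemma 5(c) gives
$$K_W(2p)\le K_W(b)\le K_W(1)+\tfrac12+x^*\le K_W(p)+\tfrac12+x^*.$$
By the Minkowski and Cauchy–Schwarz inequalities, for large $b$,
$$e^{K_W(p)}\le e^{\mu+0.4x^*}+e^{K_W(2p)}e^{-b^{0.1}/2}\le e^{\mu+0.4x^*}+\tfrac12e^{K_W(p)}.$$
Since $K_W(p)$ is finite, (13) now yields
$$\Psi(\tfrac12)\le K_W(\sqrt b)-\tfrac12x^*\le\mu-0.1x^*+\log2.$$
Together with (17), this shows that $\Psi(0)-\Psi(\frac12)\to\infty$ as $b\to\infty$. ∎
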